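\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{Exact Flavor Universality from Bulk Gauge Messengers\\
in Five and Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study supersymmetry breaking carried between separated 3-branes by a
bulk $U(1)$ gauge field that is broken in the hidden sector.
Chacko, Luty and Pont\'on obtained scalar masses proportional to charges
for minimal couplings on a circle or a sphere.
We allow any compact geometry and every local operator.
In $D=5$ and $6$ dimensions, at tree level in the bulk, we show that the
squared masses are proportional to the charges to all orders in the inverse
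size of the extra dimensions.
This holds for any hidden sector, and even if the generations live on
different branes.
The common scale is the derivative of the hidden vacuum energy with respect
to the Fayet--Iliopoulos term.
A selection rule extends the absence of flavor violation to the exchange of
other massless multiplets, including supergravity, provided that no bulk
source acts at the visible brane and no neutral hypermultiplet has a tadpole.
The restriction on $D$ is sharp: for $7\le D\le 10$ the messenger itself
transmits flavor violation that falls only as a power of the size.
We also compute a one-loop effect that sets a power-law floor in the original
five-dimensional model, and estimate that it is harmless.
\end{abstract}

\section{Introduction}
When supersymmetry (SUSY) is broken in a hidden sector, squarks and sleptons
$Q_j$ get their masses from operators such as
\begin{equation}\label{bad}
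\Delta\cL\sim\int d^4\theta\,\frac{c_{jk}}{\Lambda^2}\,
\Sigma^\dagger\Sigma\,Q_j^\dagger Q_k ,
\end{equation}
where $F_\Sigma\ne0$ and $\Lambda$ is the fundamental scale.
Kaon mixing requires $c_{jk}$ to be nearly flavor-blind, and physics at
$\Lambda$ has no reason to comply.
Randall and Sundrum proposed to forbid these operators by placing the two
sectors on different 3-branes in $D>4$ dimensions \cite{RS}.

Chacko, Luty and Pont\'on used this setting to generate acceptable masses at
tree level \cite{CLP}.
They added a bulk $U(1)_X$ multiplet with flavor-blind charges $X$, broken on
the hidden brane by $\langle\phi\rangle=v/\sqrt2$, where $\phi$ has unit
charge.
Its exchange gives
\begin{equation}\label{good}
\Delta\cL=-\frac{2}{v^2}\int d^4\theta\,
(\Sigma^\dagger X\Sigma)(Q^\dagger XQ).
\end{equation}
They computed the coefficient for minimally coupled fermions on a circle and
on spheres, checked the supersymmetric completion in one five-dimensional
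model, and expected the result to be general.
They concluded that flavor violation at $\Lambda$ is suppressed by
$e^{-\Lambda r}$ in any dimension, where $r$ is the separation of the branes.

This conclusion needs more than locality.
Locality permits flavor-violating couplings of the visible fields to light
bulk fields, and the messenger is such a field.
One must show that these couplings do not produce masses, however complicated
the hidden brane is.

Several partial answers are known.
Arkani-Hamed, Kaplan, Murayama and Nomura showed that a uniform $D$-term
background gives masses proportional to charges whatever the visible
ultraviolet physics \cite{AKMN}.
They obtained that background from the zero mode of a bulk gauge field.
For minimal couplings, position-independent $D$ terms appear in five
dimensions in Refs.~\cite{KT,Abe}, and the corresponding six-dimensional
equations were studied in Ref.~\cite{LNZ}.
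Minimal five-dimensional supergravity produces no contact term \cite{LS}.
Larger supergravity theories generally do \cite{ADGT}, although warping
\cite{KMS} or conserved hidden currents \cite{currents} can make the terms
harmless.
Closest to our supergravity result is the work of Falkowski, Lee and
L\"udeling \cite{FLL}.
For minimal, flavor-universal couplings on $T^2/Z_2$, they found no
tree-level mediation unless the superpotential depends on the moduli.

Here we remove the restrictions to minimal couplings and special geometries,
and determine the dimensions in which the mechanism survives.
Our main result is that for $D=5$ and $6$
\begin{equation}\label{main}
m^2_{jk}=X_{jk}\,m_0^2+O(m_0^4)
\end{equation}
at tree level in the bulk and to all orders in $1/(\Lambda r)$, for arbitrary
local operators and an arbitrary hidden sector.
The remainder is suppressed by two powers of the compactification or
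fundamental scale.
We find $m_0^2$ without assuming that the hidden sector is weakly coupled,
and we show that in the same dimensions nonminimal couplings to supergravity
and other massless multiplets transmit no flavor violation.
For $D\ge7$ we prove Eq.~\eqref{good} in every geometry if the couplings are
minimal, but we show that general couplings violate flavor at a finite order
in $1/(\Lambda r)$.
To our knowledge, the results for general operators and the threshold between
six and seven dimensions are new.

Section 2 derives these statements.
Section 3 computes a loop correction and applies the results to models, and
Section 4 summarizes them together with their limits.

\section{Transmitting Supersymmetry Breaking between Branes}
Spacetime is a possibly warped product of Minkowski space with a compact
connected manifold or orbifold $Y$ of dimension $n=D-4$.
The action is local and has four-dimensional $\mathcal N=1$ SUSY.
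Except in Section 2.3 the geometry is a fixed background.
We treat higher-dimension operators order by order in $1/\Lambda$, so terms
like $e^{-\Lambda r}$ from heavy bulk states must be added to our results.

In $\mathcal N=1$ superspace the bulk multiplet consists of a vector
superfield $V$ and chiral superfields $\chi$ \cite{superspace}.
Matter couples as $Q^\dagger e^{XV}Q$, and a Poincar\'e-invariant
configuration in Wess--Zumino gauge is
\begin{equation}
V=\theta^2\bar\theta^2\,\cD(y),\qquad \chi=\chi_0(y)+\theta^2F_\chi(y).
\end{equation}

\subsection{Five and Six Dimensions}
The minimal multiplet in $D=5$ or $6$ has a single $\chi$.
With a chiral gauge parameter $\lambda$,
\begin{equation}\label{gauge}
V\to V+\lambda+\bar\lambda,\qquad
\chi\to\chi+\partial_*\lambda,\qquad Q\to e^{-X\lambda}Q ,
\end{equation}
where $\partial_*=\partial_y$ for $D=5$ and $\partial_*=\partial_{\bar z}$
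for $D=6$.
The leading K\"ahler potentials are
\begin{equation}\label{K56}
K_5=\int\! dy\,\frac{(\partial_yV-\chi-\bar\chi)^2}{4g_5^2},\qquad
K_6=\int\! d^2y\,
\frac{2|\partial_{\bar z}V-\chi|^2-|\partial_{\bar z}V|^2}{g_6^2}.
\end{equation}
Warping multiplies the first integrand by a positive function \cite{MaPo}.
The second expression is conformally invariant and applies on any Riemann
surface.

Let the hidden sector occupy a region $B\subset Y$ with connected complement.
We assume nothing about the physics inside $B$.
Outside $B$ we assume that $U(1)_X$ is unbroken, by either charged or
St\"uckelberg fields, and that there is no independent source of SUSY
breaking.
Otherwise we allow all local operators, in the bulk and on any number of
visible branes.
We claim that in every Poincar\'e-invariant vacuum the chiral matter outside
$B$ obeys Eq.~\eqref{main}.

First, near any point we can set $\chi=0$ by solving
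$\partial_*\lambda=-\chi$.
A local gauge-invariant superpotential therefore cannot depend on $\chi$ when
the charged fields vanish.\footnote{On a circle or torus the integral of
$\chi$ is invariant. This term is the $SU(2)_R$ partner of a bulk
Fayet--Iliopoulos term. It breaks the $\mathcal N=1$ SUSY by itself, and so is
excluded by assumption.}
If $K$ is the full K\"ahler functional outside $B$, including all brane terms,
the lagrangian is
\begin{equation}\label{Laux}
\cL=\int\cD\,\frac{\delta K}{\delta V}+\int\bar F_\chi\,\cG\,F_\chi+\cdots,
\qquad \cG=\frac{\delta^2K}{\delta\bar\chi\,\delta\chi}.
\end{equation}
The K\"ahler metric $\cG$ is a positive function plus local corrections, so
it has a local inverse order by order in $1/\Lambda$.

The omitted terms contain superspace derivatives and are at least quadratic
in auxiliary fields.
A constant $\cD$ can enter them only through $W_\alpha$, which carries three
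such derivatives.
Counting $\theta$'s, any term in which it does so has a second factor of
$\cD$ or two factors of $F_\chi$.
Hence, when $F_\chi=\nabla\cD=0$, the omitted terms contribute to the
$F_\chi$ and $\chi_0$ equations only at order $\cD^2$.
To this accuracy the first equation is $\cG F_\chi=0$, and so $F_\chi=0$.

Next, invariance of the action under Eq.~\eqref{gauge} requires
\begin{equation}
\int\left(\lambda\,\frac{\delta K}{\delta V}
+\partial_*\lambda\,\frac{\delta K}{\delta\chi}\right)
\end{equation}
to be holomorphic for every $\lambda(y)$.
We differentiate with respect to $\bar\chi$ and replace $\lambda$ by $\cD$:
\begin{equation}\label{ward}
\frac{\delta}{\delta\bar\chi}\int\cD\,\frac{\delta K}{\delta V}
=-\cG\,\partial_*\cD .
\end{equation}
Since $F_\chi=0$, the $\chi_0$ equation says that the left side vanishes.
Thus $\partial_*\cD=0$.
Because $\cD$ is real, this implies in both dimensions that
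\begin{equation}\label{const}
\cD(y)=\text{constant}\equiv-m_0^2\qquad\text{outside }B .
\end{equation}
For the action \eqref{K56} this is the familiar equation
$\partial_y^2\,\mathrm{Re}\,\chi_0=0$ \cite{MP}, or the Maxwell equation
$\partial_IF_{56}=0$.
Eq.~\eqref{ward} shows that no higher-dimension operator modifies it.

The last step is the spurion argument of Ref.~\cite{AKMN}.
The only $\theta$ dependence of the background is now the $y$-independent
superfield $V=-\theta^2\bar\theta^2m_0^2$.
Invariance under constant $\lambda$ fixes the K\"ahler potential of the light
charged fields to be
\begin{equation}
Q^\dagger Z\,e^{XV}Q,\qquad [Z,X]=0 .
\end{equation}
Here $Z$ depends on $\chi_0$, on the locations of the fields and on all the
flavor-violating couplings, but not on $\theta$.
Rescaling by $Z^{1/2}$ gives $m^2=Xm_0^2$ and no $A$ terms.
Operators with additional four-dimensional derivatives change the masses at
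order $m_0^4$.
This proves Eq.~\eqref{main}.
With several $U(1)$ factors the proof is the same, so kinetic mixing with
hypercharge only adds a term proportional to hypercharge.

\subsection{The Scale of the Masses}
To find $m_0^2$ we keep the two-derivative action outside $B$:
\begin{equation}\label{LPi}
\cL=\int\left[\tfrac12\tau(y)\,\cD^2
+\cD\,\bigl(\nabla\!\cdot\Pi+\xi(y)\bigr)\right].
\end{equation}
In flat space $\tau=1/g_D^2$, and Eq.~\eqref{K56} gives
$\Pi=\mathrm{Re}\,\chi_0/g_5^2$ or $\nabla\!\cdot\Pi=-F_{56}/g_6^2$.
Brane kinetic terms are included in $\tau$, and Fayet--Iliopoulos terms and
quantized flux in $\xi(y)$.
We write $1/g_4^2=\int\tau$ and $\xi=\int\xi(y)$.

Take $B$ to be one end of an interval for $D=5$, or a disc for $D=6$, and let
$b$ be the flux of $\Pi$ out of $B$.
It is proportional to the value of the scalar at the edge in the first case,
and to the holonomy of $A_I$ around the edge in the second.
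In both cases it is the only gauge-invariant boundary datum.
The vacuum energy inside $B$ is therefore a function $U(b)$ of one variable,
which includes all the quantum dynamics of the hidden brane.
The $\cD$ equation gives
\begin{equation}\label{gauss}
\int\tau\,\cD=b-\xi ,\qquad E=U(b)+\int\tfrac12\tau\,\cD^2 .
\end{equation}
For constant $\cD$ the total energy is $E=U(b)+\frac12g_4^2(\xi-b)^2$.
Requiring it to be stationary in $b$, we obtain
\begin{equation}\label{scale}
m_0^2=U'\!\left(\xi-\frac{m_0^2}{g_4^2}\right).
\end{equation}
The shift in the argument is a relative correction of order
$m_0^2/(g_4^2v^2)$.
Up to this correction $m_0^2=U'(\xi)$, independently of the size and shape of
the bulk and of the gauge coupling.

For minimal couplings Eq.~\eqref{scale} holds in every dimension.
By minimal we mean that the branes depend on $V$ through an arbitrary
K\"ahler potential, but not on $\nabla V$ or $\chi$.
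The hidden brane then adds $J\rho(y)$ to $\xi(y)$, where
$J=\partial K_{\rm hid}/\partial V$ and $\rho$ is its normalized profile.
Let $U(b)$ be its energy at $J=-b$.
Eq.~\eqref{gauss} again holds, except that for $D\ge7$ there is also a
non-negative $F$-term energy from the bulk superpotential.
The Cauchy--Schwarz inequality gives
\begin{equation}
E\ge U(b)+\tfrac12g_4^2(\xi-b)^2 ,
\end{equation}
with equality exactly when $\cD$ is constant and $F_\chi=0$.
To attain the bound, take $\chi_0$ to be the complexified gauge transform of
zero with a real parameter $\omega(y)$.
Then $F_\chi=0$ and $\nabla\!\cdot\Pi=\nabla\!\cdot(\sigma\nabla\omega)$,
where $\sigma>0$ reduces to $1/g_D^2$ in flat space.
We need
\begin{equation}
\nabla\!\cdot(\sigma\nabla\omega)=b\rho-\xi(y)-\tau\cD ,
\end{equation}
and this has a solution on any compact connected $Y$ because the right side
integrates to zero.

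As an example, take canonical fields with
$W=\kappa\Sigma\phi^{-X_\Sigma}$.
At $\Sigma=0$ we have $-b=|\phi|^2=v^2/2$ and
$U=|F_\Sigma|^2=|\kappa|^2(-b)^{-X_\Sigma}$, so
\begin{equation}\label{check}
m_0^2=\frac{2X_\Sigma|F_\Sigma|^2}{v^2}.
\end{equation}
This is the mass given by Eq.~\eqref{good}, and it confirms the geometry
independence expected in Ref.~\cite{CLP}.

\subsection{Supergravity and Other Bulk Multiplets}
We now allow any massless multiplets of minimal SUSY in $D=5$ or $6$:
gravity, vector, tensor and hypermultiplets.
The visible brane is treated as a probe.
Its minimal gravitational and gauge couplings conserve flavor if the charges
do.
The other couplings that can give scalar masses are
\begin{equation}\label{nonmin}
\int d^4\theta\,c_{jk}\,\cO\,Q_j^\dagger e^{XV}Q_k ,
\end{equation}
where $\cO$ is any gauge-invariant local superfield made of bulk fields.

We make two assumptions.
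First, near the visible brane the unperturbed bulk is locally flat and the
bulk field equations have no sources.
Second, the bosonic bulk fields are displaced only at the order of the hidden
vacuum energy, $|F_\Sigma|^2$.
This excludes neutral hypermultiplets with tadpoles linear in $F_\Sigma$.
We claim that Eq.~\eqref{nonmin} then gives no scalar mass at order
$|F_\Sigma|^2$.
By the second assumption it suffices to show that $[\cO]_D=0$ for $\cO$ linear
in the fields, on every Poincar\'e-invariant solution of the linearized
equations.

We grade the linear gauge-invariant operators by their dimension $\Delta$
relative to a scalar field.
Thus $\Delta=0$ for scalars, $\frac12$ for spinors, $1$ for two-form and
three-form field strengths, $\frac32$ for the gravitino field strength and $2$
for the Riemann tensor.
Each derivative adds $1$.
Let $s$ be the spin in the plane of the extra dimensions, with $s=0$ for
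$D=5$, and define
\begin{equation}
t=\Delta-|s| .
\end{equation}
Every field in the list has $|s|\le\Delta$, and a derivative changes $s$ by at
most one.
All the operators therefore have $t\ge0$.
Taking a $D$ component applies two supercharges and their two conjugates,
which raises $\Delta$ by $2$ and leaves $s$ unchanged.
Hence
\begin{equation}\label{rule}
[\cO]_D\ \text{is a sum of operators with}\ t\ge2 .
\end{equation}

It remains to list the operators that can be nonzero.
Poincar\'e invariance removes the fermions, the three-form field strengths
and all two-form field strengths except $F_{56}$.
The latter is constant by Maxwell's equation and has $t=1$.
A scalar $\varphi$ is harmonic.
For $D=5$ this leaves $\varphi$ and $\partial_y\varphi$, with $t=0$ and $1$.
For $D=6$ it leaves $\partial_z^k\varphi$ and $\partial_{\bar z}^k\varphi$,
all with $t=0$.
For a metric $e^{2A}dx^2+g_{IJ}dy^Idy^J$, the linearized Riemann tensor is
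built from $\partial_I\partial_JA$ and the curvature $\hat R_{IJKL}$ of
$g_{IJ}$.
Einstein's equations are
\begin{equation}
\nabla^2A=0,\qquad \hat R_{IJ}=4\,\partial_I\partial_JA .
\end{equation}
For $n\le2$ the tensor $\hat R_{IJ}$ is pure trace and determines
$\hat R_{IJKL}$.
The first equation sets that trace to zero, so the whole Riemann tensor
vanishes.
Every surviving operator thus has $t\le1$, and Eq.~\eqref{rule} gives
$[\cO]_D=0$.

This is consistent with the contact terms found in Ref.~\cite{ADGT} from
five-dimensional vector multiplets.
There the visible fields enter the K\"ahler potential through combinations
$T+\bar T-c_{jk}Q_j^\dagger Q_k$, where $T$ is a modulus.
If the superpotential does not depend on $T$, the scalar potential depends on
the same combinations, to quadratic order in $Q$.
The induced mass is then $c_{jk}$ times the force on $T$, and it vanishes in
the vacuum.
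A superpotential that holds $T$ fixed is a source in the bulk equations, and
violates our first assumption.

\subsection{Seven and More Dimensions}
For $7\le D\le10$ the vector multiplet has three chiral fields and a bulk
superpotential \cite{superspace}, so the first step of Section 2.1 fails.
The conclusion fails too.
Suppose that $Y$ is unwarped and real-analytic, and that the multiplet has no
massless chiral modes.
We claim that for any positions $y_h\ne y_v$ of the two branes, orbifold
points included, there are local operators that give flavor violation
proportional to a fixed power of the size of $Y$.

Locally the unbroken SUSY divides the coordinates into $p$ complex ones $z^a$
and $q$ real ones $w^i$, with $n=2p+q\ge3$.
The chiral fields shift by $\partial_{\bar a}\lambda$ and
$\partial_i\lambda$, so the superfields
\begin{equation}
\cI_i=\partial_iV-\chi_i-\bar\chi_i,\qquad
\cI_{a\bar b}=\partial_a\partial_{\bar b}V-\partial_a\chi_{\bar b}
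-\partial_{\bar b}\bar\chi_a
\end{equation}
are gauge invariant.
We add the brane couplings
\begin{equation}\label{multi}
\int d^4\theta\left[\Sigma^\dagger\Sigma\,\cO_h(y_h)
+c_{jk}Q_j^\dagger Q_k\,\cO_v(y_v)\right],
\end{equation}
where $\cO_{h,v}$ are real linear combinations of the $\cI$'s and their
derivatives, and factors of $e^{XV}$ are understood.

The low-energy two-derivative action is found by making $W$ stationary in the
heavy chiral fields and $K$ stationary in the heavy vector fields \cite{BGS}.
With no massless chiral modes, the first condition sets $\chi=0$ up to a gauge
transformation.
Then $\cO_{h,v}=P_{h,v}V$, where the differential operators $P_{h,v}$
annihilate constants.
To first order in $\Sigma^\dagger\Sigma$ and at $Q=0$,
\begin{equation}
K=\frac1{4g_D^2}\int_Y|\nabla V|^2+K_{\rm hid}\bigl(\phi,\Sigma,V(y_h)\bigr)
+\Sigma^\dagger\Sigma\,P_hV(y_h).
\end{equation}
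The integral of the $V$ equation over $Y$ is
$\partial K_{\rm hid}/\partial V=0$, which removes the monopole source.
What remains is solved by
\begin{equation}
V(y)=V_0-2g_D^2\,\Sigma^\dagger\Sigma\,u(y),\qquad u(y)=P_h'\,G(y,y_h).
\end{equation}
Here $-\nabla^2G=\delta-1/\Vol$, and the prime denotes action on the second
argument.
The $y$-independent superfield $V_0$ contributes only to the universal mass.
Substituting in Eq.~\eqref{multi} gives the additional mass
\begin{equation}\label{dm}
\delta m^2_{jk}=2g_D^2\,|F_\Sigma|^2\,c_{jk}\,P_vu(y_v).
\end{equation}
If $P_{h,v}$ have orders $\ell_{h,v}$ and $Y$ has overall size $r$, this
scales as $r^{2-n-\ell_h-\ell_v}$.

We must check that it can be nonzero.
Let $P_0=\partial/\partial w^1$ if $q\ge1$, and
$P_0=\partial_1\partial_{\bar1}$ otherwise.
Take $P_h$ to be the product of the images of $P_0$ under the finite orbifold
group at $y_h$, so that $P_h=P_0$ at a smooth point.
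For $n\ge3$ the polynomial $k^2$ is irreducible and does not divide $P_0(k)$.
Hence $P_0(k)P_h(k)/k^2$ is not a polynomial, and its Fourier transform is not
supported at the origin.
That transform is the leading singularity of $P_0u$ near $y_h$.
So the tensor $(\partial_iu,\partial_a\partial_{\bar b}u)$ does not vanish
identically.
It is analytic on the connected set $Y\setminus\{y_h\}$, and therefore it or
one of its derivatives is nonzero at $y_v$.
We use that derivative as $P_v$.
Averaging $P_v$ over the orbifold group at $y_v$ does not change $P_vu(y_v)$,
because $u$ is invariant.
This proves the claim.

An explicit case is $D=7$ on a round $S^3$ with the branes at opposite poles,
one of the geometries of Ref.~\cite{CLP}.
The twisted gauge theory on $S^3$ has $\mathcal N=1$ SUSY and no massless
chiral modes, since $b_1=0$ \cite{PW}.
We take dipole couplings $P_h=a^i\partial_i$ and
$c_{jk}P_v=c^i_{jk}\partial_i$.
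Let $x$ and $x'$ be small displacements from the two poles in the embedding
space.
One point is then at a distance $|x+x'|$ from the antipode of the other, and
$\nabla^2G=1/\Vol$ there gives
$G=\text{constant}+|x+x'|^2/(6\,\Vol)+\cdots$.
With $g_4^2=g_7^2/\Vol$ and Eq.~\eqref{check},
\begin{equation}\label{S3}
\delta m^2_{jk}=\tfrac23\,g_4^2\,|F_\Sigma|^2\,a\cdot c_{jk},\qquad
\frac{\delta m^2_{jk}}{m^2_{\tilde Q}}
=\frac{g_4^2v^2\,a\cdot c_{jk}}{3X_QX_\Sigma}.
\end{equation}
The only suppression by the size is the volume factor in $g_4^2$.
Unlike the supergravity contact terms of Ref.~\cite{ADGT}, this effect remains
when gravity is decoupled.
A continuous rotation symmetry of one brane would forbid it, but the argument
above shows that a finite group only raises the power.

\section{Realistic Models}
Section 2 singles out $D=5$ and $6$.
We next ask how large the remaining flavor violation is.

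\subsection{A Loop Effect in the Five-Dimensional Model}
The explicit model of Ref.~\cite{CLP} has Higgs hypermultiplets on an interval
$0\le y\le L$.
For a canonically normalized bulk doublet $H$, the symmetries allow
\begin{equation}
\int d^4\theta\left[h\,\Sigma^\dagger\Sigma\,H^\dagger H\big|_{y=0}
+c_{jk}\,Q_j^\dagger Q_k\,H^\dagger H\big|_{y=L}\right].
\end{equation}
The first term is a boundary potential $\beta|H|^2$ with
$\beta=-h|F_\Sigma|^2$, which shifts the zero-mode mass by
$\Delta m_H^2=\beta/L$.
For constant squark fields the second is a supersymmetric boundary kinetic
term with coefficient $\gamma=c_{jk}\tilde Q_j^*\tilde Q_k$.

We extract the term proportional to $\beta\gamma$ in the one-loop potential.
Only the even scalars feel $\beta$, and each of the two complex components
contributes
\begin{equation}
\int\!\frac{d^4k}{(2\pi)^4}\,\mathrm{Tr}\ln
\left[-\partial_y^2+k^2+\beta\,\delta(y)+\gamma k^2\delta(y-L)\right],
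\end{equation}
where the delta functions have unit weight on the interval.
The bilinear term in the integrand is $-\beta\gamma k^2G_k(0,L)^2$, and the
Neumann propagator is $G_k(0,L)=1/(k\sinh kL)$.
Using $\int_0^\infty dx\,x^3/\sinh^2x=\frac32\zeta(3)$, we find
\begin{equation}\label{loop}
\delta m^2_{jk}=-\frac{3\zeta(3)}{8\pi^2}\,
\frac{c_{jk}}{L^3}\,\Delta m_H^2
\end{equation}
for each doublet.
This is finite, and it cannot cancel for generic $h$ and $c_{jk}$.
The restriction of Eq.~\eqref{main} to tree level is therefore necessary, and
flavor violation in this model is a power law.
Brane-to-brane loops of the same form are known for supergravity \cite{loops},
and flavor violation from bulk gauge loops was estimated in Ref.~\cite{GRS}.

\subsection{Estimates of Flavor Violation}
The numbers in this subsection are order-of-magnitude estimates.
We adopt the strongly coupled scenario of Ref.~\cite{CLP}, in which
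$v\sim\Lambda/4\pi$ and the volume is as large as $g_4\sim1$ permits.
We take the charges to be of order one.

For $D=5$ this means $\Lambda L\approx370$ and $c_{jk}\sim L/\Lambda^2$.
Eq.~\eqref{loop} gives
\begin{equation}
\frac{|\delta m^2_{jk}|}{|\Delta m_H^2|}\sim
\frac{3\zeta(3)}{8\pi^2(\Lambda L)^2}\approx3\times10^{-7},
\end{equation}
with $|\Delta m_H^2|\lesssim m^2_{\tilde Q}$.
This replaces the factor $3\times10^{-162}$ in Table~1 of Ref.~\cite{CLP}.
It is still well below the strongest kaon bound quoted there,
$4\times10^{-4}\,(m_{\tilde Q}/1~\text{TeV})$.

For $D=7$ the dipoles are of order $1/\Lambda$, and Eq.~\eqref{S3} gives
\begin{equation}
\frac{|\delta m^2_{jk}|}{m^2_{\tilde Q}}\sim\frac1{48\pi^2}
\approx2\times10^{-3}.
\end{equation}
This is about seventy times the exponential factor $3\times10^{-5}$ listed for
the same geometry.
With phases of order one, the same bound requires squarks heavier than about
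5~TeV.

\subsection{Phenomenology}
In five and six dimensions, the tree-level ratios of squared scalar masses at
the compactification scale are ratios of charges even when both branes are
strongly coupled.
All the incalculable hidden physics is contained in the single number
$U'(\xi)$.
The sum rules that follow from $U(1)_X$ invariance of the Yukawa couplings
\cite{CLP} are therefore as reliable at strong coupling as at weak coupling,
for fields that do not touch the hidden brane.

The proof also did not require the generations to share a brane.
On $T^2/Z_2$, for example, they can occupy three fixed points, as in
Ref.~\cite{ABC}, with the hidden sector at the fourth.
Their $U(1)_X$-mediated masses are equal for any shape of the torus and any
operators at the four points, although their distances from the hidden sector
differ.
Geometric explanations of the Yukawa hierarchy, considered in five dimensions
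in Ref.~\cite{KT}, are thus compatible with general brane couplings.
Bulk loops, and any direct overlap of a matter wavefunction with the hidden
brane, must still be checked in each model.

\section{Conclusions}
In five and six dimensions, a bulk $U(1)$ broken in the hidden sector gives
tree-level squared scalar masses proportional to charges for any geometry, any
hidden sector and any local operators.
The reason is that gauge invariance forces the $D$ term to be constant outside
the hidden region.
Under the assumptions of Section 2.3, the exchange of supergravity and other
massless multiplets adds no flavor violation.
In seven or more dimensions the result holds for minimal couplings and fails
for general ones.

We have not built a complete vacuum.
Stabilizing the moduli can introduce bulk sources at the visible brane, and
their effects must be examined case by case.
We have also not addressed anomaly cancellation or computed loops in six
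dimensions.
In the original five-dimensional model, loops turn the exponential suppression
of flavor violation into a power law, at a level that we estimate to be safe.

\end{document}
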